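# Transient cooling in the three-qubit absorption refrigerator: exact solution, onset and sharp limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** At finite times, the three-qubit absorption refrigerator can cool its target below the steady-state temperature. We reduce its dynamics exactly to a scalar memory equation and determine, for all temperatures and bath couplings, whether this enhanced cooling can occur. There are three regimes. In the first it is impossible at every interaction strength. In the second it requires coherent oscillations. In the third it occurs at every interaction strength, persists at all late times, and is reproduced by a rate equation without coherence. We then allow an arbitrary time-dependent interaction. We find the exact optimum for incoherent machines, and prove that coherence can at most double the population removed from the excited state. The factor two is sharp. Finally, we prove that no protocol reaches the virtual temperature.

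---

Absorption refrigerators cool by drawing on a hot bath instead of a source of work. Their quantum versions need only a few levels, which has made them a standard setting for thermodynamics at small scales; see [1] for a review. A central example is the three-qubit machine of Ref. [2]. Its steady state is known exactly [3] and is governed by a virtual temperature [4]. Related machines have been built with trapped ions [5] and superconducting circuits [6].

Brask and Brunner [7] and Mitchison *et al.* [8] found that the target can be colder at finite times than in the steady state. Ref. [7] also found this for strongly damped dynamics, where no accurate timing is needed, and Das *et al.* [9] identified parameters for which almost all the cooling is transient. Refs. [7,8] attribute the effect to coherence, and Ref. [8] argues that rate equations generically exclude it. For three oscillators, it was later reproduced by classical Hamiltonian dynamics [10]. As for limits, Clivaz *et al.* [11] showed that energy-conserving operations cool down to the virtual temperature when the machine is rethermalised between steps. In other settings, such limits can be passed using memory in the machine [12] or initial coherence [13].

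For the three-qubit machine, the transient results rest on numerical examples and limiting cases. To our knowledge, three questions have remained open. For which parameters does enhanced cooling occur? How much of it is due to coherence? Can it pass the virtual temperature?

Here we answer these questions within the local master equation. We first solve the dynamics and locate its decay rates. We then give a necessary and sufficient condition on the baths for enhanced cooling to be possible. Next we compare coherent and incoherent machines under arbitrary control of the interaction, and obtain a sharp factor of two. Finally, we show that the virtual temperature bounds the cooling at all times.

## I. MODEL AND EQUATIONS OF MOTION

The machine consists of qubits $C,R,H$, in this order, with gaps satisfying $E_R=E_C+E_H$. Its Hamiltonian is the sum of

$$H_0=\sum_i E_i|1\rangle_i\langle 1|,\qquad H_{int}=g\,|010\rangle\langle101|+g^*|101\rangle\langle010| .$$

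Qubit $i$ is reset at rate $p_i>0$ to the thermal state $\tau_i=r_i|0\rangle\langle0|+n_i|1\rangle\langle1|$ at temperature $T_i>0$, so that

$$\dot\rho=-i[H_0+H_{int},\rho]+\sum_i p_i\big(\tau_i\otimes \mathrm{Tr}_i\rho-\rho\big).\tag{1}$$

The initial state is $\tau=\tau_C\otimes\tau_R\otimes\tau_H$. Equation (1) presupposes $|g|,p_i\ll E_i$, so "large $g$" always means large compared with

$$\Gamma=p_C+p_R+p_H .$$

We assume throughout that the machine is a refrigerator,

$$\frac{E_R}{T_R}>\frac{E_C}{T_C}+\frac{E_H}{T_H}.\tag{2}$$

Equivalently, the virtual temperature $T_V=E_C/(E_R/T_R-E_H/T_H)$ lies between $0$ and $T_C$. Equivalently again, the initial bias

$$\Delta_0=n_Cr_Rn_H-r_Cn_Rr_H$$

between $|101\rangle$ and $|010\rangle$ is positive.

The only coherence that develops is $y=i\langle010|\rho|101\rangle$. Write $\Delta$ for the population of $|101\rangle$ minus that of $|010\rangle$, and $J$ for the probability current from the first state to the second. Equation (1) gives

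$$\dot y=g\Delta-\gamma y,\qquad J=2\,\mathrm{Re}(g^*y),\qquad y(0)=0,\tag{3}$$

with $\gamma=\Gamma$. Local Lindblad emission and absorption with the same relaxation rates $p_i$ lead to the same equations with $\gamma=\Gamma/2$. Additional dephasing increases $\gamma$.

For comparison we use an *incoherent machine*. Here $H_{int}$ is replaced by random jumps between the two degenerate states, at rate $w\ge0$ in each direction, so that $J=w\Delta$. For $w=2g^2/\gamma$ this is the stochastic refrigerator of Ref. [8], which has the same steady-state populations as the coherent machine [8,14].

## II. SOLVING THE EQUATIONS OF MOTION

The interaction acts on the populations only through $J$, so the baths can be integrated out. Let $a_i$ be the thermal probability of the value that qubit $i$ takes in $|101\rangle$. Put $\bar a_i=1-a_i$ and $\epsilon_i=e^{-p_it}$. Under the baths alone, the qubits relax independently. Variation of constants therefore gives

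$$\Delta=\Delta_0-K*J,\tag{4}$$

where $(f*h)(t)=\int_0^tf(t-u)h(u)\,du$ and

$$K(t)=\prod_i(a_i+\bar a_i\epsilon_i)+\prod_i(\bar a_i+a_i\epsilon_i)-\Big(\prod_ia_i+\prod_i\bar a_i\Big)\prod_i(1-\epsilon_i).$$

The first two terms are the probabilities of remaining in $|101\rangle$ and in $|010\rangle$. The last is the sum of the two probabilities of passing between them. Expanding the products,

$$K(t)=\sum_S k_S\,e^{-p_St},\qquad p_S=\sum_{i\in S}p_i,$$

where $S$ runs over the seven nonempty sets of qubits. In terms of $m_i=r_i-n_i=\tanh(E_i/2T_i)$, the weights are

$$
\begin{aligned}
k_C&=\tfrac12(1-m_Rm_H), & k_{RH}&=\tfrac12m_C(m_R-m_H),\\
k_R&=\tfrac12(1+m_Cm_H), & k_{CH}&=\tfrac12m_R(m_C+m_H),\\
k_H&=\tfrac12(1-m_Cm_R), & k_{CR}&=\tfrac12m_H(m_R-m_C),\\
k_{CRH}&=\tfrac12(1+m_Cm_H-m_Rm_C-m_Rm_H).
\end{aligned}\tag{5}
$$

Everything below rests on the fact that **all seven weights are positive in a refrigerator**. Indeed, (2) implies $m_R>m_C$ and $m_R>m_H$, while $2k_{CRH}>(1-m_C)(1-m_H)>0$. The values of $K$ and $\dot K$ at $t=0$ give the sum rules

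$$\sum_Sk_S=2,\qquad\sum_Sk_Sp_S=\Gamma.\tag{6}$$

Let $\delta(t)$ be the amount by which the excited-state population of qubit $C$ lies below $n_C$. It obeys

$$\dot\delta=J-p_C\delta,\qquad\delta(0)=0.\tag{7}$$

Equations (3), (4) and (7) are closed and exact, also for time-dependent $g$. For constant $g>0$ the Laplace transform, denoted by a hat, solves them:

$$\hat\delta(s)=\frac{\Delta_0}{s(s+p_C)Z(s)},\qquad Z(s)=\frac{s+\gamma}{2g^2}+\hat K(s),\qquad\hat K(s)=\sum_S\frac{k_S}{s+p_S}.\tag{8}$$

For the incoherent machine with constant $w>0$, the same formula holds with $Z=1/w+\hat K$.

## III. CHARACTERIZING TRANSIENT COOLING

In Secs. III A–C we consider the reset model, $\gamma=\Gamma$, with a constant interaction. Sections III D and E allow any $\gamma\ge\Gamma/2$ and a time-dependent interaction.

### A. Quantities of interest

The cold qubit stays diagonal, with temperature $T_c=E_C/\ln[(r_C+\delta)/(n_C-\delta)]$. A larger $\delta$ thus means a colder qubit. There are three reference values.

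* The steady state follows from (8):
$$\delta_\infty=\frac{\Delta_0}{\xi+p_C\Gamma/2g^2},\qquad\xi=\sum_Sk_S\,\frac{p_C}{p_S}.\tag{9}$$
Its supremum over $g$ is $\Delta_0/\xi$.
* A full swap of $|101\rangle$ and $|010\rangle$ gives $\delta=\Delta_0$. This value is approached at $t=\pi/2g$ for large $g$, since the baths then change the state by only $O(\Gamma/g)$.
* At temperature $T_V$ the excited-state population is $n_Rr_H/k_C$. This corresponds to $\delta_V=\Delta_0/k_C$.

We speak of *enhanced cooling* when $\delta(t)>\delta_\infty$ for some $t$.

### B. Time scales

Let $q_1<\dots<q_N=\Gamma$ be the distinct values of the $p_S$, so that $q_1=\min_ip_i$. Apart from $s=0$, the poles of $\hat\delta$ are the $N+1$ zeros of $Z$. We show that at most two of them are non-real and that the slowest one is real.

Since the weights are positive, $Z$ runs from $+\infty$ to $-\infty$ across each interval $(-q_{j+1},-q_j)$. Let $-\lambda_j$ be the rightmost zero in that interval, for $j=1,\dots,N-1$. The remaining two zeros are those of a monic real quadratic $Q(s)$. Real zeros lie in $(-\Gamma,-q_1)$, because $Z$ is positive to the right of this interval and negative to its left.

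Suppose $Q$ has the non-real zeros $z,z^*$, with $z=-\sigma+i\omega$ and $\omega>0$. Put $\alpha_S=2g^2k_S/|z+p_S|^2$. The imaginary and real parts of $Z(z)=0$ read

$$\sum_S\alpha_S=1,\qquad 2\sigma=\Gamma+\bar p,\qquad\text{where }\ \bar p=\sum_S\alpha_Sp_S\in(q_1,\Gamma).\tag{10}$$

Now $(\Gamma+q_1)/2$ is at least the sum of the two smallest $p_i$, which is at least $q_2$. Hence $\sigma>q_2>\lambda_1$, and the slowest mode is the real one $e^{-\lambda_1t}$.

For large $g$ one has $\omega\simeq2g$ and $\alpha_S\to k_S/2$, so (6) gives $\sigma\to3\Gamma/4$. This explains the single complex pair and the damping rate observed numerically in Ref. [7].

For the incoherent machine, $Z$ has $N$ zeros, all real. There is one in each of the intervals above and one below $-\Gamma$.

### C. Enhanced cooling

**The baths fall into three regimes, which determine whether enhanced cooling can occur.**

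| Regime | Condition | Coherent machine | Incoherent machine |
|---|---|---|---|
| I | $p_C\le\min(p_R,p_H)$ and $\xi\le1$ | for no $g$ | for no $w$ |
| II | $p_C\le\min(p_R,p_H)$ and $\xi>1$ | for all large $g$; only with oscillating modes; not at late times | for no $w$ |
| III | $p_C>\min(p_R,p_H)$ | for every $g$, at all late times | for every $w$, at all late times |

In regimes I and II we prove moreover that, for all $g$ and $t$,

$$\delta(t)\le d:=\frac{\Delta_0}{\min(1,\xi)+p_C\Gamma/2g^2}.\tag{11}$$

In regime I this says $\delta(t)\le\delta_\infty$. In regime II it says that the swap value $\Delta_0$ is never exceeded. That value is approached at large $g$ and is larger than every steady-state value $\delta_\infty<\Delta_0/\xi$. In both regimes, the optimum over $g$ and $t$ is therefore exactly $\Delta_0/\min(1,\xi)$. We now prove (11) and the remaining entries of the table.

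*Late times.* For both machines, the leading term of $\delta(t)-\delta_\infty$ is $A_0t^ke^{-\lambda_1t}$ for some $k\ge0$. The sign of $A_0$ is that of $\hat\delta(s)$ as $s$ decreases to $-\lambda_1$. There $s<0$ and $Z(s)<0$, so by (8) $A_0$ has the sign of $p_C-\lambda_1$.

In regime III we have $p_C\ge q_2>\lambda_1$. The qubit is then colder than its steady state at all sufficiently late times. In regimes I and II we have $p_C=q_1<\lambda_1$, and it is eventually warmer.

*No oscillating modes.* From now on let $p_C=q_1$. Factorising $Z$ gives

$$s\hat\delta(s)=2g^2\Delta_0\frac{M(s)}{Q(s)},\qquad M(s)=\prod_{j=1}^{N-1}\frac{s+q_{j+1}}{s+\lambda_j}=1+\sum_j\frac{c_j}{s+\lambda_j}.\tag{12}$$

The zeros and poles of $M$ interlace, so all $c_j>0$. If $Q$ has real zeros, then $\dot\delta$ is a convolution of positive terms. Hence $\delta$ increases monotonically to $\delta_\infty\le d$. The same holds for the incoherent machine, where $Q$ is replaced by a linear factor.

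*Oscillating modes.* It remains to prove (11) for $Q=(s+\sigma)^2+\omega^2$. Put $\Omega^2=\sigma^2+\omega^2$. We need two relations between the roots and the parameters.

First, compare the coefficients of $s$ in $2g^2(s+p_C)Z=Q/M$ at large $s$. With (10), this gives

$$\sum_jc_j=2\sigma-\Gamma-p_C=\bar p-p_C.\tag{13}$$

Second, (6) and the definition of $\alpha_S$ give

$$4g^2=\sum_S\alpha_S|z+p_S|^2=\Omega^2-2\sigma\bar p+\sum_S\alpha_Sp_S^2 .$$

Since $p_C\le p_S\le\Gamma$, we have $p_S^2\le(\Gamma+p_C)p_S-\Gamma p_C$. Using (10) again,

$$2(2g^2+\Gamma p_C)\le\Omega^2+D,\qquad D:=\Gamma p_C-\bar p(\bar p-p_C).\tag{14}$$

Note that $D\le\Gamma\bar p\le\sigma^2$. By (11) and (14), the number $\theta=2g^2\Delta_0/(\Omega^2d)$ satisfies

$$\theta\Omega^2\le\tfrac12(\Omega^2+D).\tag{15}$$

We now invert (12). With $f(t)=e^{-\sigma t}\sin(\omega t)/\omega$, it reads

$$\delta/d=\Omega^2f*(1-\chi),\qquad\chi(t)=1-\frac{\delta_\infty}{d}+\theta\sum_j\frac{c_j}{\lambda_j}e^{-\lambda_jt}.$$

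Because $d\ge\delta_\infty$, the function $h(t)=e^{\sigma t}\chi(t)$ is a sum of exponentials with nonnegative coefficients. It is therefore convex. By (13), its initial data are

$$h(0)=1-\theta,\qquad\dot h(0)=\sigma-\theta(\sigma+\bar p-p_C).$$

Writing $x=\omega t$, we have

$$e^{\sigma t}\Big(1-\frac{\delta}{d}\Big)=\cos x+\frac\sigma\omega\sin x+\frac{\Omega^2}{\omega}\int_0^t\sin\big(\omega(t-u)\big)\,h(u)\,du.$$

Integrating by parts twice, the last term becomes

$$A(1-\cos x)+B(x-\sin x)+\frac{\Omega^2}{\omega^3}\int_0^t\big[\omega(t-u)-\sin\omega(t-u)\big]\ddot h(u)\,du,$$

with $A=\Omega^2h(0)/\omega^2$ and $B=\Omega^2\dot h(0)/\omega^3$. The remaining integral is nonnegative by convexity. Put $\eta=\sigma-\bar p+p_C=(\Gamma-\bar p)/2+p_C$, so that $0<\eta<\sigma$. Then (15) gives

$$A\ge\frac12+\frac{\sigma^2-D}{2\omega^2},\qquad 2\omega^3B\ge\eta\,\Omega^2-(2\sigma-\eta)D.\tag{16}$$

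Inserting the bound on $A$ and passing to half angles,

$$e^{\sigma t}\Big(1-\frac\delta d\Big)\ge\Big(\cos\frac x2+\frac\sigma\omega\sin\frac x2\Big)^2-\frac D{\omega^2}\sin^2\frac x2+B(x-\sin x).\tag{17}$$

If $D\le0$, then $B>0$ and every term on the right is nonnegative.

Suppose $D>0$. Set $c=p_C/\Gamma\le1/3$ and $u=(\bar p-p_C)/\Gamma\ge0$. Then

$$\frac{\eta^2-\frac98D}{\Gamma^2}=\Big[\frac{(1+c)^2}4-\frac{9c}8\Big]-\Big(\frac12-\frac{5c}8\Big)u+\frac{11}8u^2\ \ge\ \frac5{72}-\frac1{22}>0 .$$

Here the square bracket is smallest at $c=1/3$, and $\frac{11}8u^2-\frac12u\ge-\frac1{22}$. Thus $\eta^2-D\ge D/8$, and (16) yields

$$2\omega^3B\ge\eta\omega^2+\frac{(\eta\sigma-D)^2+D(\eta^2-D)}{\eta}\ge\eta\omega^2+\frac{D^2}{8\eta}\ge\frac{\omega D}{\sqrt2}.$$

As $\pi>2\sqrt2$, it follows that $\pi B\ge D/\omega^2$. For $0\le x\le\pi$, the first term in (17) dominates the second, because $D\le\sigma^2$. For $x\ge\pi$, the third term dominates the second, because $x-\sin x\ge\pi$. The right side of (17) is therefore nonnegative, which proves (11) and completes the table.

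All three regimes occur at any temperatures obeying (2). For small $p_C$ we have $\xi\to k_C<1/2$, which is regime I. Equal couplings give $\xi=3/2+k_{CRH}/3$, which is regime II. The couplings $p_R<p_C<p_H$ of Ref. [9] lie in regime III.

The table also identifies the origin of the timing-free enhancement found in Ref. [7]. Enhanced cooling that lasts to late times, or that occurs without oscillating modes, is possible only in regime III. There a rate equation produces it as well, so it does not indicate coherence.

The examples of Ref. [7] have $m_C=m_H\approx0.46$, $m_R\approx1$, $p_R=10^{-3}$ and $p_H=10^{-5}$. The choice $p_C=10^{-4}$, which shows enhanced cooling in their Fig. 4, lies in regime III. The choice $p_C=10^{-5}$ gives $\xi\approx0.78$ and lies in regime I. The caption of their Fig. 5 lists the latter value for a curve with a minimum at finite time. By (11), no temperature below the steady state is possible there, so the printed couplings are presumably a misprint.

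### D. Cooling with and without coherence

We now let $g(t)$ and $w(t)$ be arbitrary bounded, piecewise continuous functions, and take any $\gamma\ge\Gamma/2$. Define the function $\varphi$, which depends only on the baths, by

$$\hat\varphi(s)=\frac1{s(s+p_C)\hat K(s)},\qquad\varphi_*(t)=\max_{0\le u\le t}\varphi(u).$$

**For every protocol and every time,**

$$\delta(t)\le\Delta_0\,\varphi_*(t)\quad\text{(incoherent)},\qquad\delta(t)\le2\Delta_0\,\varphi_*(t)\quad\text{(coherent)}.\tag{18}$$

**The first bound is tight for all parameters. The second is tight whenever $p_C\ge p_R+p_H$.** Coherence can thus at most double the best incoherent cooling, and the factor two cannot be lowered.

The proof starts by inverting the kernel, a standard step in the theory of Stieltjes functions [15]. The function $\hat K$ has one zero $-\mu_j$ in each interval $(-q_{j+1},-q_j)$, and its derivative there is negative. Together with (6), this gives

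$$\frac1{\hat K(s)}=\frac s2+\frac\Gamma4-\sum_j\frac{\beta_j}{s+\mu_j},\qquad\beta_j=-\frac1{\hat K'(-\mu_j)}>0.\tag{19}$$

Put $b(t)=\sum_j\beta_je^{-\mu_jt}$ and $v=\Delta_0-\Delta=K*J$. Then $J=\dot v/2+\Gamma v/4-b*v$, which can be written as

$$\dot\Delta=-2J+\frac\Gamma2(\bar\Delta-\Delta),\qquad\bar\Delta=\Delta_0\Big(1-\frac4\Gamma\int_0^tb\Big)+\frac4\Gamma\,b*\Delta.\tag{20}$$

Setting $s=0$ in (19) shows that $(4/\Gamma)\int_0^\infty b=1-\varepsilon$, where $\varepsilon=4/[\Gamma\hat K(0)]\in(0,1)$. Hence $\bar\Delta$ is a weighted average of $\Delta_0$ and of earlier values of $\Delta$, in which $\Delta_0$ has weight at least $\varepsilon$.

*The bias never grows.* For the coherent machine, consider the Bloch vector $(\Delta,2\,\mathrm{Re}\,y,2\,\mathrm{Im}\,y)$, with length $\ell$. By (3) and (20), the interaction rotates it, each component is damped at a rate of at least $\Gamma/2$, and the source is $\Gamma\bar\Delta/2$. Therefore

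$$\ell(t)\le e^{-\Gamma t/2}\Delta_0+\frac\Gamma2\int_0^te^{-\Gamma(t-u)/2}|\bar\Delta(u)|\,du.$$

Let $L\ge\Delta_0$ be the maximum of $\ell$ on an interval $[0,T]$. On that interval $|\bar\Delta|\le\varepsilon\Delta_0+(1-\varepsilon)L$. The inequality above then gives $L\le\varepsilon\Delta_0+(1-\varepsilon)L$, so that

$$\ell(t)\le\Delta_0\quad\text{for all }t.\tag{21}$$

For the incoherent machine, $\dot\Delta=-(2w+\Gamma/2)\Delta+\Gamma\bar\Delta/2$, and the same argument gives $|\Delta|\le\Delta_0$. In addition $\Delta$ stays positive, because the source $\bar\Delta$ would be positive up to a first zero of $\Delta$. We conclude that

$$0\le v\le\Delta_0\quad\text{(incoherent)},\qquad0\le v\le2\Delta_0\quad\text{(coherent)}.\tag{22}$$

The factor two thus has a simple origin. Random jumps can at best remove the bias, whereas a rotation can reverse it.

*From bias to cooling.* By (7), $\hat\delta=\hat v/[(s+p_C)\hat K]$. There is no pole at $-p_C$, where $1/\hat K$ vanishes. Hence (19) gives

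$$\delta=\frac v2+\nu*v,\qquad\nu(t)=\sum_j\frac{\beta_j\,e^{-\mu_jt}}{\mu_j-p_C},\qquad\varphi(t)=\frac12+\int_0^t\nu.\tag{23}$$

The derivative of $e^{p_Ct}\nu$ is $-e^{p_Ct}b<0$. So $\nu$ changes sign at most once, from positive to negative, and

$$\varphi_*(t)=\frac12+\int_0^t\max(\nu,0).$$

Inserting (22) into (23) proves (18).

*Tightness.* For constant $w$ we have $0<\Delta\le\Delta_0(e^{-2wt}+\Gamma/4w)$. As $w\to\infty$, Eq. (23) therefore gives $\delta(t)\to\Delta_0\varphi(t)$ for every $t>0$. The state $\tau$ is stationary while the interaction is off, so the start can be delayed at will. The incoherent bound is thus approached at every $t>0$.

Expanding (19) at large $s$ gives $\nu(0)=(p_R+p_H-p_C)/4$. If $p_C\ge p_R+p_H$, then $\nu\le0$ and $\varphi_*=1/2$. The coherent bound is then $\Delta_0$, which a fast swap approaches. In this range, no sequence of pulses and partial thermalisations improves on a single swap.

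The bounds also make the comparison between the regimes quantitative. Note that $\varphi(\infty)=1/\xi$.

In regimes I and II all $\mu_j>p_C$, so $\nu>0$ and the incoherent optimum is $\Delta_0/\xi$. By (11), the coherent reset machine with constant $g$ improves on it by exactly the factor $\max(1,\xi)$.

In regime III we have $\mu_1<p_C$, so $\nu$ is eventually negative and the maximum of $\varphi$ exceeds $1/\xi$. As $g\to\infty$ we have $\hat\delta\to\Delta_0\hat\varphi$. Since $\delta$ is bounded, its averages over fixed time windows converge to those of $\Delta_0\varphi$. The transient at large $g$ therefore beats every steady state, as it does in regime II.

The absence of enhanced cooling in regime I relies on $g$ being constant. To see this, let the machine reach its steady state at large $g$, where $J\to\Delta_0/\hat K(0)$ and $y\to0$. Switch off the interaction for a time $t$ and then apply a fast swap. By (4) and (7), the result is

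$$\delta=\Delta_0+\frac{\Delta_0}{\hat K(0)}\Big(\frac{e^{-p_Ct}}{p_C}-\sum_S\frac{k_S}{p_S}e^{-p_St}\Big).$$

This equals $\Delta_0/\xi$ at $t=0$ and has slope $\Delta_0/\hat K(0)>0$ there. With switching, the best steady state can always be beaten.

### E. The virtual temperature

Partial thermalisation leaves correlations and coherence in the machine, so the limit of Ref. [11] does not apply directly. Nevertheless, **the cold qubit never reaches the virtual temperature.** For every $g(t)$ and every $\gamma\ge\Gamma/2$,

$$\delta(t)<\delta_V=\Delta_0/k_C\quad\text{for all }t.\tag{24}$$

No better bound depends only on the energies and temperatures, since the steady state approaches $\delta_V$ for large $g$ and $p_C\to0$.

*The case $p_R\le p_C$.* Here $K(t)\ge(k_C+k_R)e^{-p_Ct}$. An incoherent machine has $J\ge0$, so

$$\Delta_0\ge K*J\ge(k_C+k_R)\,\delta .$$

Since the first bound in (18) is tight, $\varphi_*\le1/(k_C+k_R)$. By (5), $k_R>1/2>k_C$. The second bound in (18) then gives (24).

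*The case $p_R>p_C$.* We follow the quantity $U=\delta+(\Delta+\ell)/2\ge\delta$, which is the cooling that a final fast rotation could achieve. Initially $U=\Delta_0<\delta_V$. Suppose that $U$ first reaches $\delta_V$ at a time $t_0$. Put $\kappa=\delta_V-\delta$ and

$$\Psi=\kappa(\kappa-\Delta)-|y|^2=(\delta_V-U)(\delta_V-U+\ell).$$

Then $\Psi>0$ before $t_0$, and $\Psi(t_0)=0$. On $[0,t_0]$ we also have $\kappa\ge0$ and $2\kappa-\Delta\ge0$.

Let $x_S=e^{-p_St}*J$, so that $\Delta=\Delta_0-\sum_Sk_Sx_S$ and $\dot\Delta=-2J+\sum_Sk_Sp_Sx_S$. By (3), $\frac{d}{dt}|y|^2=J\Delta-2\gamma|y|^2$. On differentiating $\Psi$, all terms containing $J$ cancel. Using $2\gamma\ge\Gamma$ and (6), we find

$$\dot\Psi+\Gamma\Psi\ge p_C\,\delta\,(2\kappa-\Delta)+\kappa\Lambda,\tag{25}$$

$$\Lambda=\Gamma(\delta_V-\Delta_0)-\sum_Sk_S(\Gamma-p_S)(\delta-x_S).$$

We claim that $\Lambda\ge0$ on $[0,t_0]$. For $p_S\ge p_C$,

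$$\delta-x_S=(p_S-p_C)\,e^{-p_St}*\delta\le(1-p_C/p_S)\,\delta_V .$$

Since $p_R>p_C$, the only set that can have $p_S<p_C$ is $S=H$, and then $p_H=q_1$. In that case $x_H$ is given by (23) with $p_C$ replaced by $p_H$. The corresponding kernel is positive and $v\ge0$, so $x_H\ge0$. Hence

$$\delta-x_H=-(p_C-p_H)\,e^{-p_Ct}*x_H\le0 .$$

Inserting these bounds, and using $\Delta_0=k_C\delta_V$ and (6), we obtain

$$\frac\Lambda{\delta_V}\ge\sum_{S\ne C}k_S(\Gamma-p_S)\min\Big(1,\frac{p_C}{p_S}\Big)-k_Cp_C .$$

All terms in the sum are nonnegative. If $p_R\le p_C+p_H$, the term $S=R$ alone is at least $k_Rp_C>k_Cp_C$. Otherwise, the terms $S=H$ and $S=CH$ together are at least $(k_H+k_{CH})p_C=(1-k_C)p_C>k_Cp_C$. This proves the claim.

Finally, (21) gives $\delta(t_0)\ge\delta_V-\Delta_0>0$, so $\delta>0$ on some interval $[t_1,t_0]$ with $t_1<t_0$. There the right side of (25) is nonnegative, and $e^{\Gamma t}\Psi$ cannot decrease. This contradicts $\Psi(t_1)>0=\Psi(t_0)$, and (24) follows.

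## IV. CONCLUSION

We have solved the transient dynamics of the three-qubit absorption refrigerator and determined when it can cool below its steady state. With a constant interaction, this is possible if and only if $p_C>\min(p_R,p_H)$ or $\xi>1$. The first condition gives an enhancement that needs neither accurate timing nor coherence. When only the second holds, the enhancement requires oscillations and a single swap is optimal. Under arbitrary control of the interaction, coherence improves on the best rate-equation machine by at most a factor of two, and the virtual temperature is never reached.

These results assume a local master equation and the thermal initial state, and the classification of Sec. III C is proved for the reset model. We have not determined the smallest $g$ that gives enhanced cooling in regime II. For $p_C<p_R+p_H$, the optimum over time-dependent coherent protocols is bounded by (18) and (24) but is not known exactly. Since the argument for the factor two uses little beyond the positivity of the weights $k_S$, it may extend to other machines built on a single coherent transition.
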